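# Optimal Time Range of Gaussian Mean Field Dynamics in a Soluble Fermion-Boson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time range of Gaussian mean-field descriptions is determined for the resonant Jaynes-Cummings model with coupling $\lambda$ and a coherent field of large mean photon number $\bar n$. For $2\le K\lesssim\bar n^{1/3}$, an explicit superposition of $K$ fermion-boson Gaussian products follows the exact state for a time of order $K\bar n^{2/3}/\lambda$, which covers of order $K\bar n^{1/6}$ revivals. No superposition of $K$ Gaussians, whatever its coefficients, improves on this time by more than a constant factor. At most late times the number of Gaussians needed is of order $\sqrt{\bar n}/\log\bar n$.

Keywords: Double mean-field approximation; Gaussian superpositions; Collapse and revival; Fermion-boson system.

## 1 Introduction

A mean-field theory describes each part of an interacting system by a Gaussian state, and it fails once the parts become correlated. Takano Natti and Toledo Piza [1] studied this failure in the Jaynes-Cummings model [2]. With a time-dependent projection [3] they added collision integrals to a double mean field. They found numerically that the Rabi oscillations are then reproduced up to about the depolarization time, of order $1/\lambda$, and they called for an approximation with a longer range.

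Much is known about the exact solution at later times. The inversion revives at multiples of $2\pi\sqrt{\bar n}/\lambda$ [4,5], and the state splits into two branches whose field parts become non-Gaussian crescents [6,7]. Superpositions of several Gaussians are a standard way to follow such states [8–10]. The number of terms required is called the approximate Gaussian rank [11,12]. It is hard to bound from below, because nearly equal Gaussians may cancel with huge coefficients. Cottier and Chabaud [13] obtained single-mode bounds for coherent states and asked for an extension to squeezed ones. The exponential bounds of Wei *et al.* [14] concern tensor powers, and Darrow's sharp rates [15] concern real Gaussians and piecewise analytic targets.

In this work we replace the collision integrals by a superposition of double mean fields, and determine the number $K_\eta(t)$ of terms needed for a norm error $\eta$. Up to constant factors,

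$$K_\eta(t)\asymp 1+\frac{\lambda t}{\bar n^{2/3}}\quad(\lambda t\ll\bar n),\qquad\quad K_\eta(t)\asymp\frac{\sqrt{\bar n}}{\log\bar n}\quad(\text{most late times}).$$

Section 2 constructs the approximation. Section 3 bounds the cancellations possible among Gaussians, and section 4 uses this bound to show that the construction is optimal. Late times are treated in section 5. The results are stated precisely and discussed in section 6.

## 2 Gaussian Superpositions and Their Effective Dynamics

We consider the resonant Hamiltonian

$$H=\frac\omega2(a_1^\dagger a_1-a_{-1}^\dagger a_{-1})+\omega b^\dagger b+\lambda(a_1^\dagger a_{-1}b+a_{-1}^\dagger a_1b^\dagger),\qquad\lambda>0,$$

with one fermion, whose two states we write as $\uparrow,\downarrow$. The initial state is $\chi\otimes|\alpha\rangle$, where $\chi$ is any spin state and $|\alpha\rangle$ is coherent with $\alpha=\sqrt{\bar n}\ge1$. Put $N=b^\dagger b$. The letters $c,C$ denote positive constants that may change from line to line, and error terms for vectors refer to the norm.

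Let $\mathcal G_K$ be the set of linear combinations of at most $K$ Gaussians $\exp(-\mathsf ax^2/2+\mathsf bx)$, with complex $\mathsf a,\mathsf b$ and $\operatorname{Re}\mathsf a>0$. This set does not depend on the quadrature $x$ chosen, and it is invariant under dilations and under $e^{i\theta N}$. Let $\mathcal S_K$ be the set of sums $\sum_{j\le K}\chi_j\otimes g_j$, with arbitrary spin vectors $\chi_j$ and Gaussians $g_j$. For the exact state $\Psi_t$ and $0<\eta<1$, define

$$d_K(t)=\operatorname{dist}(\Psi_t,\mathcal S_K),\qquad K_\eta(t)=\min\{K:d_K(t)\le\eta\},\qquad T_K=\inf\{t\ge0:d_K(t)>\eta\}.$$

If $\Omega_K(t)$ is the supremum of $|\langle\Phi|\Psi_t\rangle|$ over unit vectors $\Phi\in\mathcal S_K$, then $d_K^2=1-\Omega_K^2$. The free evolution preserves $\mathcal S_K$, so we work in the interaction picture.

**The two branches.** With $E=(N+1)^{-1/2}b$, the propagator is

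$$\begin{pmatrix}\cos\lambda t\sqrt{N+1}&-i\sin(\lambda t\sqrt{N+1})\,E\\-i\sin(\lambda t\sqrt N)\,E^\dagger&\cos\lambda t\sqrt N\end{pmatrix}.$$

Since $E^\dagger|\alpha\rangle=\alpha^{-1}\sqrt N|\alpha\rangle$ and $EE^\dagger=1$, both $E|\alpha\rangle$ and $E^\dagger|\alpha\rangle$ lie within $1/\alpha$ of $|\alpha\rangle$. Hence, uniformly in time,

$$\Psi_t=\sum_\pm c_\pm\Big(|\!\uparrow\rangle\, e^{\mp i\lambda t\sqrt{N+1}}\pm|\!\downarrow\rangle\, e^{\mp i\lambda t\sqrt N}\Big)|\alpha\rangle+O(1/\alpha),\qquad c_\pm=\frac{\chi_\uparrow\pm\chi_\downarrow}2.\tag{1}$$

Introduce

$$r=\sqrt{2\bar n},\quad s=\frac{\lambda t}{2\alpha},\quad\sigma=\sqrt{1+s^2},\quad\xi=\frac{N-\bar n}r,\quad\varphi_s=e^{is\xi^2/2}|\alpha\rangle,$$

and assume $\lambda t\le\bar n$, so that $\sigma\le r$. Expand the square roots in (1) to second order about $\bar n$. The levels below $\bar n/2$ have exponentially small weight, and $\|(N-\bar n)^m|\alpha\rangle\|\le C_m\alpha^m$. This gives the two-branch form of Ref. [6], with an error bound:

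$$\Psi_t=\sum_\pm c_\pm\chi_\pm\otimes e^{\mp isN}\varphi_{\pm s}+O(\sigma/r),\qquad\chi_\pm=e^{\mp is\bar n}\big(e^{\mp is}|\!\uparrow\rangle\pm|\!\downarrow\rangle\big).\tag{2}$$

**The shape of a branch.** Use the representation $b=i(\partial_v+v)/\sqrt2$. In it $N=(-\partial_v^2+v^2-1)/2$ and $|\alpha\rangle=\pi^{-1/4}e^{-irv-v^2/2}$. Let

$$X(v)=\sqrt{r^2-v^2},\qquad S_0(v)=\int_0^vX,\qquad y(v)=r\arcsin(v/r).$$

Fix a smooth real cutoff $\vartheta$, supported in $[-\frac1{10},\frac1{10}]$ and equal to one on $[-\frac1{20},\frac1{20}]$. Define

$$(\mathcal WG)(v)=\vartheta(v/r)\,e^{-iS_0(v)}\sqrt{y'(v)}\;G(y(v)).$$

Direct differentiation gives

$$e^{iS_0}\,\xi\,e^{-iS_0}=\frac ir\Big(X\partial_v+\frac{X'}2\Big)-\frac{\partial_v^2+1}{2r}.$$

Because $y'=r/X$, the first term maps $\sqrt{y'}\,G(y)$ to $\sqrt{y'}\,iG'(y)$. Thus $\xi\mathcal WG-\mathcal W(iG')$ equals $r^{-1}e^{-iS_0}$ times a combination of $G,G',G''$. Its coefficients are smooth and supported in $|v|\le r/10$, and their derivatives are bounded uniformly in $r$. Applying $\xi$ once more,

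$$\|\xi^2\mathcal WG+\mathcal WG''\|\le Cr^{-1}\|G\|_{H^4}.$$

Now take

$$G_s(y)=\pi^{-1/4}(1-is)^{-1/2}e^{-y^2/2(1-is)}.$$

It solves $\partial_sG_s=-iG_s''/2$, and its $H^4$ norm is independent of $s$. The expansions $S_0=rv+O(|v|^3/r)$, $y=v+O(|v|^3/r^2)$ and $y'=1+O(v^2/r^2)$ show that

$$\|\mathcal WG_s-\Gamma_s\|\le C\sigma^3/r,\qquad\Gamma_s(v)=e^{-irv}G_s(v).$$

Since $\Gamma_0=|\alpha\rangle$, Duhamel's formula yields

$$\|\varphi_s-\mathcal WG_s\|\le C\sigma/r,\qquad\|\varphi_s-\Gamma_s\|\le C\sigma^3/r.\tag{3}$$

**Two mean fields.** Replacing $\varphi_{\pm s}$ in (2) by the Gaussians $\Gamma_{\pm s}$ gives

$$d_2(t)\le C\Big(\bar n^{-1/2}+\frac{(\lambda t)^3}{\bar n^2}\Big).\tag{4}$$

In the variables of Ref. [1], the field of the $+$ branch is the vacuum of $\beta=x_t^*(b-\mathcal B_t)+y_t^*(b^\dagger-\mathcal B_t^*)$. These variables obey closed equations without memory,

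$$\frac{d\mathcal B_t}{ds}=-i\mathcal B_t,\qquad\frac{dx_t}{ds}=-ix_t+\frac{i\mathcal B_t}{2\alpha},\qquad\frac{dy_t}{ds}=iy_t+\frac{i\mathcal B_t^*}{2\alpha},$$

with initial values $\alpha,1,0$. The $-$ branch has the complex conjugate values. The error (4) comes from the bending of a sheared state around the circle $N=\bar n$, the same effect that limits squeezing in a Kerr medium [16].

**Many mean fields.** Put $v=r^{1/3}x$ and $L=\sigma r^{-1/3}$. After this dilation, and apart from a constant phase, $\mathcal WG_{\pm s}$ becomes $\psi=Ae^{iS}$ with $A,S$ real and

$$|A|+L|A'|\le CL^{-1/2}e^{-x^2/4L^2},\qquad\tfrac12\le S'''\le2,\qquad|S'''(x)-S'''(x')|\le C\frac{|x-x'|}L.\tag{5}$$

The bound on $A$ follows from $|y|\ge|v|$. For $u=v/r$ in the support of $\vartheta$,

$$S'''=(1-u^2)^{-3/2}\mp\frac s{2\sigma^2}\frac{d^3}{du^3}\arcsin^2u,$$

and the last term is smaller than $1/4$ in modulus. Outside the interval $|u|\le1/10$ we continue $S$ with constant third derivative.

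Let $\psi$ be any function satisfying (5) with $L\ge1$. Write $T_h$ for the quadratic Taylor polynomial of $S$ at $h$, and $\gamma_w(x)=(w/2\pi)^{1/2}e^{-wx^2/2}$. For $w,M\ge2$, the approximation is

$$f(x)=\frac1w\sum_{h\in\mathbb Z/w,\ |h|\le ML}A(h)\,\gamma_w(x-h)\,e^{iT_h(x)}.\tag{6}$$

By (5),

$$|A(h)e^{iT_h(x)}-\psi(x)|\le C\big(|x-h|+|x-h|^3\big)e^{(x-h)^2/4}L^{-1/2}e^{-x^2/8L^2}.$$

For $|h|>ML$, also by (5),

$$|A(h)|\le Ce^{-M^2/8}e^{(x-h)^2/8}L^{-1/2}e^{-x^2/16L^2}.$$

Poisson summation gives $w^{-1}\sum_{h\in\mathbb Z/w}\gamma_w(x-h)=1+O(1/w)$. Summing the two bounds against these weights, we obtain

$$\|f-\psi\|\le C\big(w^{-1/2}+e^{-M^2/8}\big).\tag{7}$$

The sum (6) has at most $2MwL+1$ terms, so any fixed accuracy is reached with $O(L)$ Gaussians.

## 3 Cancellations among Gaussians

To show that $O(L)$ cannot be improved, we need a bound on the individual parts of a Gaussian sum in terms of the whole. The following inequality is of the Turán-Nazarov type [17]. The use of Wronskians for such sums goes back at least to Ref. [18]. In this section and the next, $a$ and $b$ are complex numbers.

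**Lemma 1.** *Let $U=\sum_{j=1}^kc_jg_j$, where $g_j=e^{a_jz^2/2+b_jz}$ and the pairs $(a_j,b_j)$ are distinct. Let $\Lambda\ge2k$ and $|a_j|,|b_j|\le\Lambda^2$. Suppose that a set $I$ of indices satisfies*

$$|a_j|+|b_j|\le k\quad(j\in I),\qquad|a_j-a_l|+|b_j-b_l|\ge1\quad(j\in I,\ l\notin I).$$

*Then, for $|z_0|\le1$ and all complex $z$, the partial sum $U_I=\sum_{j\in I}c_jg_j$ obeys*

$$|U_I(z)|\le\exp\big[Ck^{5/2}(\log\Lambda+|z|^2)\big]\max_{|z'-z_0|\le2/\Lambda}|U(z')|.\tag{8}$$

*Proof.* The $g_j$ are linearly independent. Hence $\operatorname{Wr}(g_1,\dots,g_j)=W_j\,g_1\cdots g_j$, where $W_j$ is a nonzero polynomial of degree at most $j(j-1)/2$ and $W_0=1$. Define $D_jF=\operatorname{Wr}(g_1,\dots,g_j,F)/\operatorname{Wr}(g_1,\dots,g_j)$, with $D_0F=F$. Then

$$D_{j+1}=(\partial-\mu_j)D_j,\qquad\mu_j=\frac{g_{j+1}'}{g_{j+1}}+\frac{W_{j+1}'}{W_{j+1}}-\frac{W_j'}{W_j},\tag{9}$$

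because both sides are monic operators of order $j+1$ that annihilate $g_1,\dots,g_{j+1}$.

*Step 1: separation.* We claim that for $|z_1|\le2$,

$$|U_I(z_1)|\le\Lambda^{Ck^2}\max_{|z-z_1|\le1/\Lambda}|U(z)|.\tag{10}$$

Number the terms so that $I=\{m+1,\dots,k\}$. The matrix $D_ng_l/g_l$, with $m\le n<k$ and $l\in I$, is triangular with nonzero diagonal. Its entries are polynomials of degree at most $k^2/2$ divided by $W_n$. By Cramer's rule, there are unique rational functions $X_{jn}$ such that every $G$ in the span of the $g_l$, $l\in I$, satisfies

$$D_jG=\sum_{n=m}^{k-1}X_{jn}D_nG\qquad(0\le j\le m).$$

Their numerators and denominators have degree at most $k^3$, and $X_{mn}=\delta_{mn}$. Differentiating, and using (9) and $D_kG=0$, gives

$$(\mu_j-\mu_n)X_{jn}-X_{jn}'=X_{j,n-1}-X_{j+1,n}\qquad(j<m),\tag{11}$$

where $X_{j,m-1}=0$.

Mark the zeros and poles of the nonzero $X_{jn}$, the zeros of the $W_j$, and the zeros of the linear functions $g_j'/g_j-g_l'/g_l$. There are at most $4k^5\le\Lambda^5/8$ marked points. So one of the points $3\nu\Lambda^{12}$, with $\nu$ an integer and $1\le\nu\le\Lambda^5$, is the center $z_*$ of a disc of radius 2 lying at distance at least $\Lambda^{12}$ from all of them.

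A linear function $az+b$ with $|a|+|b|\ge1$ has modulus at least $d/(1+|z|+d)$ at distance at least $d$ from its zero. On the disc, therefore, $|g_j'/g_j-g_l'/g_l|\ge\Lambda^{-5}/4$ for $j\notin I$ and $l\in I$. The logarithmic derivatives of $X_{jn}$ and of the four $W$'s occurring in $\mu_j-\mu_n$ add up to at most $4k^3\Lambda^{-12}$. Equation (11) thus gives

$$|X_{jn}|\le8\Lambda^5\big(|X_{j,n-1}|+|X_{j+1,n}|\big),$$

and induction gives $|X_{0n}|\le\Lambda^{Ck}$.

On the same disc $|\mu_j|\le\Lambda^C$. By (9) and Cauchy's estimate, with the radius reduced by $1/k$ at each step, the coefficients of $D_n$ are at most $\Lambda^{Ck}$ on $|z-z_*|\le1$. Since $D_nU=D_nU_I$ for $n\ge m$, we obtain

$$U_I=\sum_{n<k}\rho_nU^{(n)},\qquad|\rho_n|\le\Lambda^{Ck}\ \text{ on }\ |z-z_*|\le1.$$

This identity holds for all $c_j$, which determines the $\rho_n$. Cramer's rule for the full Wronskian matrix then shows that $\rho_n=P_n/W_k$, where $P_n$ is a polynomial of degree at most $k^2/2$.

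Choose a circle about $z_1$, of radius between $1/4\Lambda$ and $1/2\Lambda$, at distance at least $\Lambda^{-4}$ from the zeros of $W_k$. For $z$ on this circle,

$$|P_n(z)|\le(|z_*|+3)^{k^2}\max_{|z'-z_*|\le1}|P_n|\le\Lambda^{Ck^2}\max_{|z'-z_*|\le1}|W_k|\le\Lambda^{Ck^2}|W_k(z)|.$$

The first inequality is Bernstein's growth bound for polynomials. The last compares the linear factors of $W_k$ one by one. Cauchy's estimate for $U^{(n)}$ and the maximum principle for $U_I$ now give (10).

*Step 2: growth.* Form the $W_j$ and $D_j$ from the terms of $U_I$ alone. Put

$$Y=\max_j|D_jU_I|,\qquad\Xi=\max_j|W_j'/W_j|,\qquad\varrho_0=\Lambda^{-5}.$$

The $W_j$ have at most $k^3$ zeros in all. By comparing areas, we find $z_1$ with $|z_1-z_0|\le1/2\Lambda$ at distance at least $2\varrho_0$ from these zeros. Cauchy's estimate and (9) give

$$Y(z_1)\le\Lambda^{Ck}\max_{|z'-z_0|\le1/\Lambda}|U_I(z')|.\tag{12}$$

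On any ray from $z_1$ that misses the zeros, (9) and Gronwall's inequality give

$$\log Y(z_1+Te^{i\theta})\le\log Y(z_1)+\int_0^T\big[1+k(2+\varrho)+2\,\Xi(z_1+\varrho e^{i\theta})\big]d\varrho.\tag{13}$$

We average over $\theta$. The range $\varrho\le\varrho_0$ contributes at most $k^2$ to the integral of $\Xi$. In an annulus $\varrho_1\le\varrho\le2\varrho_1$,

$$\Xi(z)\le\frac{k^{5/2}}{\varrho_1}+\sum_{p:\ |z-p|<\varrho_1/\sqrt k}\frac1{|z-p|},$$

where $p$ runs over the zeros of all the $W_j$, with multiplicity. Each term of the sum has area integral $2\pi\varrho_1/\sqrt k$. The annulus therefore contributes at most $2k^{5/2}$ to the averaged integral of $\Xi$.

Adding dyadic annuli, the average of the integral in (13) is at most $Ck^{5/2}(\log\Lambda+T^2)$ for $T\ge1$. Take $T=2|z-z_1|+1$ and apply Poisson's inequality to the subharmonic function $\log|U_I|$. The Poisson kernel at $z$ is at most 3, so

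$$\log|U_I(z)|\le\log Y(z_1)+Ck^{5/2}(\log\Lambda+|z|^2).$$

Together with (10) and (12), this proves (8). ∎

## 4 Limits of the Gaussian Approximation

We now prove that $K$ Gaussians capture at most a fraction of order $K/L$ of a curved packet.

**Lemma 2.** *If $\psi=Ae^{iS}$ satisfies (5) with $L\ge1$, then every $f\in\mathcal G_K$ obeys*

$$|\langle\psi|f\rangle|\le C\sqrt{K/L}\,\|f\|.\tag{14}$$

The proof examines $f$ near a point of the curve $p=S'(x)$ at successively finer scales, and discards the distant terms at each scale. A window of fixed width would gain a factor $e^{-cR^2}$ on terms at distance $R$. This is too little to offset the loss in (8), so the window must change with the scale.

**Scales.** Put

$$B=100,\qquad R_i=B^{6i},\qquad w_i=B^{4i},\qquad\Lambda_i=w_iR_i^2=B^{16i}.$$

Define

$$V_iF(x,p)=\int F(y)e^{-ipy}\gamma_{w_i}(y-x)\,dy,\qquad\zeta=\frac{x-ip/w_i}{R_i},$$

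and let $\mathcal D_i$ be the set of $(x,p)$ with $|\zeta|\le1$. For $g=e^{-\mathsf ay^2/2+\mathsf by}$, Gaussian integration gives

$$V_ig=\text{const}\cdot\exp\Big\{\Lambda_i\Big[\frac{a\zeta^2}2+b\zeta-\frac{(\operatorname{Re}\zeta)^2}2\Big]\Big\},\qquad a=\frac{w_i}{w_i+\mathsf a},\quad b=\frac{\mathsf b}{R_i(w_i+\mathsf a)}.\tag{15}$$

Since $\operatorname{Re}\mathsf a>0$, we have $|a-\frac12|<\frac12$. The real part of the bracket is therefore

$$\ell(\zeta)=\operatorname{Re}(b\zeta)-q(\zeta),\qquad0\le q(\zeta)\le|\zeta|^2/2,$$

with $q$ a quadratic form. Call $g$ *near at level $i$* if $|b|\le1$ in (15). A Gaussian that is near at level $i+1$ has $|b|\le B^{10}$ at level $i$.

Let $k_i$ be the centered normal density of variance $1/w_{i-1}-1/w_i$. Then $V_{i-1}F=k_i*V_iF$, where the convolution acts on $x$. Let $\tilde k_i$ be $k_i$ restricted to $|u|\le R_{i-1}$. For $(x,p)\in\mathcal D_{i-1}$, the convolution with $\tilde k_i$ only samples points with $|\zeta|\le2B^{-6}$ at level $i$.

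**One step.** The following holds for all $i$ larger than an absolute constant $i_0$. Let $F$ be a sum of $k\le R_i^{21/20}$ distinct Gaussians, all near at level $i+1$, and let $M=\sup_{\mathcal D_i}|V_iF|$. Then $F$ has a partial sum $F'$, all of whose terms are near at level $i$, such that

$$|V_{i-1}F'-\tilde k_i*V_iF|\le e^{-c\Lambda_i}M\quad\text{on }\mathcal D_{i-1}.\tag{16}$$

To prove this, write $\Lambda=\Lambda_i$ and $\tau=B^{-5}$. Link two terms if their parameters in (15) satisfy $\Lambda(|a-a'|+|b-b'|)<1$. Call the connected components clusters, and choose a representative $(a,b)$ in each.

For a cluster $I$, divide $V_iF$ by the exponential (15) of its representative. The quotient is a sum to which Lemma 1 applies, in the variable $\zeta$. The gradient of $\ell$ is bounded on the unit disc, and

$$k^{5/2}\log\Lambda\le B^{63i/4}\log\Lambda=o(\Lambda).$$

Hence, for $|\zeta_0|\le\frac12$ and all $\zeta$,

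$$|V_iF_I(\zeta)|\le M\exp\big\{\Lambda\big[\ell(\zeta)-\ell(\zeta_0)+\varepsilon_i(1+|\zeta|^2)\big]\big\},\tag{17}$$

where $\varepsilon_i\to0$ is an absolute sequence.

Let $F'$ consist of the clusters whose representatives have $|b|\le\tau$. Its terms have $|b|\le\tau+k/\Lambda\le1$, as required.

For a discarded cluster, choose $\zeta_0=\tau\bar b/|b|$. Then $\ell(\zeta_0)\ge\tau|b|/2$, while $\ell(\zeta)\le\tau|b|/4$ for $|\zeta|\le2B^{-6}$. By (17),

$$|\tilde k_i*V_i(F-F')|\le M e^{-\tau^2\Lambda/4+o(\Lambda)}\quad\text{on }\mathcal D_{i-1}.$$

For a retained cluster, choose $\zeta_0=\zeta$ if $|\zeta|\le\frac12$, and $\zeta_0=0$ otherwise. Then (17) gives the bound $Me^{o(\Lambda)}$ in the first case and $Me^{3\tau\Lambda|\zeta|^2}$ in the second. If $(x,p)\in\mathcal D_{i-1}$ and $(x+u,p)$ is in the second case, its coordinate satisfies $|\zeta|\le2|u|/R_i$. So in both cases

$$|V_iF'(x+u,p)|\le Me^{o(\Lambda)+12\tau w_iu^2}\le Me^{o(\Lambda)+w_{i-1}u^2/4}.$$

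Since $k_i(u)\le C\sqrt{w_{i-1}}\,e^{-w_{i-1}u^2/2}$, it follows that

$$|(k_i-\tilde k_i)*V_iF'|\le Me^{o(\Lambda)-\Lambda_{i-1}/4}\quad\text{on }\mathcal D_{i-1}.$$

The left side of (16) is at most the sum of these two errors, and $\Lambda_{i-1}=B^{-16}\Lambda$. This proves (16).

**Counting near terms.** Given $f\in\mathcal G_K$, merge equal terms and put

$$f_h(y)=f(h+y)\,e^{-iT_h(h+y)}.$$

Let $K_i(h)$ be the number of terms of $f_h$ that are near at level $i$. We claim that

$$\int K_i(h)\,dh\le100KR_i.\tag{18}$$

A term of $f$ with parameters $(\mathsf a,\mathsf b)$ becomes a term of $f_h$ with parameters $(-Z'(h),Z(h))$, where

$$Z(h)=\mathsf b-\mathsf ah-iS'(h)=Z_1+iZ_2.$$

Write $R=R_i$. If the term is near, then $|Z|\le R^2+R|Z'|$, and so

$$|Z_1|\le2R|Z_1'|\qquad\text{or}\qquad|Z_2|\le2R^2+2R|Z_2'|.$$

The first condition defines an interval of length $4R$, because $Z_1$ is linear with nonzero slope.

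For the second, recall that $\frac12\le-Z_2''\le2$. Take two points that satisfy it, on the same side of the zero of $Z_2'$ and at distances $d_1\le d_2$ from that zero. Comparing their values of $Z_2$ gives

$$(d_2-d_1)d_2/4\le4R^2+8Rd_2.$$

Hence $d_2-d_1\le48R$. Each term is therefore near on a set of measure at most $100R$, which proves (18).

Call $h$ *good* if $K_{i_0+1}(h)=0$ and $K_{i+1}(h)\le R_i^{21/20}$ for all $i>i_0$. By (18) and the convergence of $\sum R_i^{-1/20}$, the other values of $h$ have measure at most $CK$.

**Iteration.** Define the windows

$$\phi_{i,n}=\tilde k_{i+1}*\cdots*\tilde k_n*\gamma_{w_n}.$$

They decrease with $n$ and satisfy $0\le\phi_{i,n}\le\gamma_{w_i}$. Put $\phi=\lim_n\phi_{i_0,n}$. For $i_0$ large enough, $\int\phi\ge\frac12$ and $\int|y|^3\phi\le\frac12$.

Fix a good $h$, and take $n$ so large that all terms of $f_h$ are near at level $n+1$. Starting from $F_n=f_h$, the step (16) produces $F_{n-1},\dots,F_{i_0}$. The terms of $F_i$ are near at level $i+1$, so there are at most $K_{i+1}(h)$ of them. In particular $F_{i_0}=0$.

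Let $\tilde V_i$ be the transform of $f_h$ with the window $\phi_{i,n}$ in place of $\gamma_{w_i}$. Then $\tilde V_{i-1}=\tilde k_i*\tilde V_i$. On $\mathcal D_i$,

$$|\tilde V_i|\le m_i(h)=\int|f(h+y)|\sup_{|x|\le R_i}\gamma_{w_i}(y-x)\,dy,$$

and Young's inequality gives $\|m_i\|\le2\Lambda_i^{1/2}\|f\|$.

Put $e_i=\sup_{\mathcal D_i}|V_iF_i-\tilde V_i|$. Let $\delta_i(h)=e^{-c\Lambda_i}$ if $K_{i+1}(h)\ge1$, and $\delta_i(h)=0$ otherwise. Then $e_n=0$, and (16) gives

$$e_{i-1}\le e_i+\delta_i(m_i+e_i).$$

Hence $e_{i_0}\le C\sum_{i>i_0}\delta_im_i$. Evaluating at $x=p=0$ and letting $n\to\infty$, we find for good $h$ that

$$|Q(h)|\le C\sum_{i>i_0}\delta_i(h)m_i(h),\qquad\text{where}\quad Q(h)=\int f_h(y)\phi(y)\,dy.$$

By (18), $\delta_i$ is supported on a set of measure at most $100KR_{i+1}$. On the values of $h$ that are not good we use $\|Q\|\le\|f\|$. The Schwarz inequality then gives

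$$\int|Q|\,dh\le C\sqrt K\,\|f\|\Big(1+\sum_ie^{-c\Lambda_i}\sqrt{R_{i+1}\Lambda_i}\Big)\le C\sqrt K\,\|f\|.\tag{19}$$

**Proof of Lemma 2.** Put $\kappa(h)=\int\phi(y)e^{iS'''(h)y^3/6}dy$. Then $|\kappa|\ge\frac14$, and $\kappa$ has Lipschitz constant $C/L$. Define $\tilde\psi$ by

$$\tilde\psi(x)^*=\int\frac{A(h)}{\kappa(h)}\,\phi(x-h)\,e^{-iT_h(x)}\,dh.$$

By (5) and (19),

$$|\langle\tilde\psi|f\rangle|=\Big|\int\frac A\kappa\,Q\,dh\Big|\le C\sqrt{K/L}\,\|f\|.$$

Substitute $h=x-y$ in the definition of $\tilde\psi$, and use

$$S(x)-T_{x-y}(x)=S'''(x)y^3/6+O(y^4/L).$$

This gives $\|\tilde\psi-\psi\|\le C\|(A/\kappa)'\|+C\|A\|/L\le C/L$. Since $1/L\le\sqrt{K/L}$, (14) follows. ∎

## 5 Approximation to the Late-Time Dynamics

Let $p_n$ be the Poisson weights of $|\alpha\rangle$, so that $\max p_n\le C/\alpha$. We first study

$$\psi_\theta=\sum_n\sqrt{p_n}\,e^{i\theta_n}|n\rangle$$

with independent uniform phases, and then return to the dynamics. All limits in this section are for $\bar n\to\infty$.

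**A bound on the overlap.** Let $K\le\bar n$. The Bargmann function of $f\in\mathcal G_K$ is a sum of $K$ exponentials of quadratics. Its Fock amplitude $f_n$ is therefore a polynomial of degree at most $n+1$ in $6K$ real parameters.

We use Warren's theorem in the following form [19]: $m$ real polynomials of degree at most $d$ in $l\le m$ variables take at most $(8edm/l)^l$ patterns of signs $+,0,-$. Apply it to the differences between $\operatorname{Re}f_n$ or $\operatorname{Im}f_n$, for $n\le2\bar n$, and the multiples of $1/\bar n$ in $[-2,2]$. There are at most $\bar n^{CK}$ patterns. Two unit vectors with the same pattern differ by at most $C/\alpha$ on these levels.

For a fixed unit vector $f$, Hoeffding's inequality bounds the probability that $|\langle f|\psi_\theta\rangle|>x$ by $4e^{-c\alpha x^2}$. Take one unit vector of $\mathcal G_K$ from each pattern that contains one, and add the probabilities. The levels above $2\bar n$ have exponentially small weight. So, with probability tending to one,

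$$|\langle f|\psi_\theta\rangle|\le C\Big(\frac{K\log\bar n}\alpha\Big)^{1/2}\|f\|\qquad\text{for all }f\in\mathcal G_K.\tag{20}$$

**A matching construction.** A polynomially redundant family of functions can save a logarithmic factor, as in sparse regression codes [20]. We obtain such a family from the sheared states of section 2.

Fix $0<\delta<1$. Choose a set $I$ of $D$ consecutive integers, with $r\le D\le C_\delta r$, that carries Poisson weight at least $1-\delta^2$. Put $J=\lfloor\bar n^{1/60}\rfloor$ and $s_j=j^4$. For $1\le j\le J$ and $0\le l<D$, define

$$e_{jl}(n)=D^{-1/2}\exp\Big[\frac{is_j(n-\bar n)^2}{2r^2}+\frac{2\pi iln}D\Big],\qquad n\ge0.$$

For each $j$, these functions form an orthonormal basis on $I$. Moreover,

$$\sum_n\sqrt{p_n}\,e_{jl}(n)|n\rangle=D^{-1/2}e^{2\pi ilN/D}\varphi_{s_j},\tag{21}$$

and by (3) this vector is within $CD^{-1/2}J^{12}/r$ of a Gaussian.

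Let $\rho_{jl,j'l'}$ be the inner products of the $e_{jl}$ on $I$. Van der Corput's second derivative test [21] bounds an exponential sum of length $D$, whose phase has constant second derivative $\kappa\ne0$, by $C(D|\kappa|^{1/2}+|\kappa|^{-1/2})$. Here $|\kappa|=|s_j-s_{j'}|/r^2$, so

$$|\rho_{jl,j'l'}|\le C|s_j-s_{j'}|^{-1/2}\le C|j-j'|^{-2}\qquad(j\ne j').$$

Since $\sum_{l'}|\rho_{jl,j'l'}|^2=1$, we obtain

$$\sum_{j',l'}|\rho_{jl,j'l'}|^3\le C.\tag{22}$$

Let $Z_n$, $n\in I$, be independent standard complex normal variables, and put $Y_{jl}=\sum_{n\in I}e_{jl}(n)^*Z_n$. Set $\mu=1/(\delta^2J)$, and define $u>0$ by $(1+u)e^{-u}=\mu$. For large $\bar n$ we have $u\ge c\log\bar n$. We keep only the large coefficients:

$$\Theta(Y)=\frac Y\mu\,\mathbf 1_{\{|Y|^2>u\}},\qquad\tilde Z_n=\frac1J\sum_{j,l}\Theta(Y_{jl})\,e_{jl}(n).$$

The mean number of nonzero terms is

$$JDe^{-u}=\frac D{\delta^2(1+u)}\le\frac{C_\delta\,\alpha}{\log\bar n}.$$

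Write $\Theta(Y)=Y+\Theta_1(Y)$. Because $\mathbb E\,|Y|^2\mathbf 1_{\{|Y|^2>u\}}=\mu$, the function $\Theta_1$ is orthogonal to $Y$, and $\mathbb E|\Theta_1|^2\le1/\mu$. It also satisfies $\Theta_1(e^{i\theta}Y)=e^{i\theta}\Theta_1(Y)$. Its Hermite expansion therefore starts at degree three. Mehler's formula then gives

$$|\mathbb E\,\Theta_1(Y)\Theta_1(Y')^*|\le|\rho|^3/\mu$$

for standard complex normal variables with correlation $\rho$.

By (22), the contribution of $\Theta_1$ to each $\tilde Z_n$ has mean square at most $C/(J\mu)=C\delta^2$. The linear part contributes exactly $Z_n$ for $n\in I$, and has mean square at most one for $n\notin I$. Thus

$$\mathbb E\,\Big\|\sum_n\sqrt{p_n}\,\tilde Z_n|n\rangle-\sum_{n\in I}\sqrt{p_n}\,Z_n|n\rangle\Big\|^2\le C\delta^2.$$

Now replace each vector (21) by its Gaussian approximation. Since $\mathbb E|\Theta|\le u^{-1/2}\le1$, the mean additional error is at most $C\sqrt D\,J^{12}/r\le C_\delta\,\bar n^{-1/20}$.

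To pass from normal variables to phases, take $m=\lceil\delta^{-2}\rceil$ copies of $Z$ with the same phases $\theta_n$ and independent moduli. Their average, multiplied by $2/\sqrt\pi$, differs from $e^{i\theta_n}$ by at most $1/m$ in mean square. Apply the construction to each copy, and use Markov's inequality for the error and for the number of terms. With probability at least $\frac12$,

$$\operatorname{dist}(\psi_\theta,\mathcal G_K)\le C\delta\qquad\text{for }K=\lceil C_\delta\,\alpha/\log\bar n\rceil.\tag{23}$$

This distance is a Lipschitz function of $\theta$ with constant $(\max p_n)^{1/2}$. By the Poincaré inequality on the torus, its variance tends to zero. After increasing $C$, (23) therefore holds with probability tending to one.

A simpler bound holds for every choice of phases. Expand $e^{i\theta_n}$ on $I$ in the $D$ plane waves $e^{2\pi iln/D}$. The expansion is periodic and has modulus one for all $n$. It gives a sum of $D$ coherent states, so

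$$\operatorname{dist}(\psi_\theta,\mathcal G_D)\le2\delta.\tag{24}$$

**From random phases to time averages.** The four field states in (1) have the phases $\mp\lambda t\sqrt{n+j}$, with $j=0,1$. Fix $j$ and consider the levels with $|n-\bar n|\le\bar n^{0.55}$.

If two of the numbers $n+j$ have the same squarefree part $q$, their square roots differ by at least $\sqrt q$. Hence $q\le C\bar n^{0.1}$, and each such $q$ occurs at most $C\bar n^{0.05}$ times. After removing these $O(\bar n^{0.15})$ levels, the remaining ones still carry weight $1-o(1)$.

Square roots of distinct squarefree integers are linearly independent over the rationals [22]. By Weyl's theorem, the phases of the remaining levels are therefore jointly equidistributed in time. Changing all other phases moves the state by $o(1)$, and the distance to $\mathcal G_K$ is continuous in the phases.

It follows that (20), with an additional $o(1)\|f\|$ on the right, and (23), with an additional $o(1)$, hold for all four states on a set of times whose lower density tends to one. Here the lower density of a set $\mathcal T$ is $\liminf_{T\to\infty}|\mathcal T\cap[0,T]|/T$.

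## 6 Results and Discussion

The estimates above combine as follows.

**Theorem.** *Fix $0<\eta<1$. There are constants $c,C>0$, depending only on $\eta$, such that the following hold for $\bar n\ge C$, every $\lambda>0$ and every initial spin state.*

*(a) For $0\le\lambda t\le c\,\bar n$,*
$$c\Big(1+\frac{\lambda t}{\bar n^{2/3}}\Big)\le K_\eta(t)\le C\Big(1+\frac{\lambda t}{\bar n^{2/3}}\Big).$$

*(b) For $2\le K\le c\,\bar n^{1/3}$,*
$$cK\bar n^{2/3}\le\lambda T_K\le CK\bar n^{2/3}.$$

*(c) $K_\eta(t)\le C\sqrt{\bar n}$ at all times. On a set of times whose lower density tends to one as $\bar n\to\infty$,*
$$c\,\frac{\sqrt{\bar n}}{\log\bar n}\le K_\eta(t)\le C\,\frac{\sqrt{\bar n}}{\log\bar n}.$$

*Proof.* (a) We have $c\lambda t/\bar n^{2/3}\le L\le C(1+\lambda t/\bar n^{2/3})$. The error $O(\sigma/r)$ in (2) and (3) is as small as we wish when $\lambda t\le c\bar n$ and $\bar n\ge C$.

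If $L\ge1$, the upper bound follows by applying (7) to each branch. If $L$ is smaller than a suitable constant depending on $\eta$, it follows from (4). For the intermediate values, (5) holds with $L$ replaced by 1 and a constant depending on $\eta$, so (7) applies again.

For the lower bound, note that each spin component of a vector in $\mathcal S_K$ belongs to $\mathcal G_K$. Equations (2), (3) and (14) then give, with an absolute constant,

$$\Omega_K(t)\le C\Big(\frac{K\bar n^{2/3}}{\lambda t}\Big)^{1/2}+C\,\frac{\lambda t}{\bar n}\qquad(0<\lambda t\le\bar n).\tag{25}$$

When $L<1$ this inequality is trivial. Since $d_K\le\eta$ requires $\Omega_K^2\ge1-\eta^2$, and since $K_\eta\ge1$, the lower bound follows.

(b) Let $c_1,C_1$ be the constants in (a). At $\lambda t=K\bar n^{2/3}/c_1$ we have $K_\eta(t)>K$. If $K\ge2C_1$, then $K_\eta(t)\le K$ for all $\lambda t\le K\bar n^{2/3}/2C_1$. If $2\le K<2C_1$, use (4).

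(c) Apply (24), (23) and (20) to the four field states in (1), with $\delta$ a small multiple of $\eta$. ∎

A norm error $\eta$ changes the normalized expectation of an observable of norm one by at most $2\eta$. The atomic inversion and the intrinsic polarization studied in Ref. [1] are therefore both controlled throughout the range (b). Two mean fields already extend the range from order $1/\lambda$ to order $\bar n^{2/3}/\lambda$, and the range then grows linearly with the number of mean fields.

The lower bounds do not depend on how the Gaussians are chosen or propagated. They apply in particular to variational calculations with squeezed or coherent components [8,9]. They also cover polynomial corrections, since a Gaussian times a polynomial of degree $m$ is a limit of elements of $\mathcal G_{m+1}$.

Mixed Gaussian densities do not evade these bounds. Let $\varrho$ be a sum of $K$ spin matrices times Hilbert-Schmidt operators with Gaussian kernels. Every column of the kernel of $\varrho$ belongs to $\mathcal S_K$, so the Schwarz inequality gives $|\langle\Psi_t|\varrho|\Psi_t\rangle|\le\Omega_K\|\varrho\|_{\rm HS}$. Hence $\varrho$ is at Hilbert-Schmidt distance at least $d_K(t)$ from the exact density.

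Lemma 2 is not specific to this model. The cubic phase state $\pi^{-1/4}e^{i\tau x^3-x^2/2}$ satisfies (5) after a dilation, with $L=(6\tau)^{1/3}$. For $\tau\ge1$, its approximate Gaussian rank at any fixed error below one is thus of exact order $\tau^{1/3}$. This gives a sharp single-mode bound of the kind asked for in Ref. [13].

The theorem is asymptotic. Its constants have not been optimized, and it makes no quantitative claim for the value $\bar n=25$ used in Ref. [1]. The lower bounds concern the full state and finite sums of Gaussians. They do not restrict formulas for single observables [4,5], nor memory integrals over a continuum of Gaussian densities.

Finally, some questions remain open. The growth of $K_\eta(t)$ just beyond $\lambda t\sim\bar n$, where each branch winds around the whole phase-space circle, is not determined here. Neither is the logarithmic factor that separates the two bounds on $\sup_tK_\eta(t)$ given by (c). An extension to several field modes, as needed for the scalar plasma discussed in Ref. [1], would require a higher-dimensional replacement for the count (18).
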